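\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\E{\mathcal E}
\def\cH{\mathcal H}
\def\cS{\mathcal S}
\def\cN{\mathcal N}
\def\HS{\mathrm{HS}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title{Property MD without a-T-menability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Keywords: property MD; a-T-menability; relative property (T); profinite actions; HLS groupoids.}
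\thanks{2020 Mathematics Subject Classification: Primary 37A15; Secondary 22D55, 20E26, 22A22}

\begin{abstract}
We construct a finitely generated residually finite group which has Kechris's property MD but is neither a-T-menable nor weakly amenable. Moreover, every approximating sequence of this group defines its full profinite topology. Hence all of its Higson--Lafforgue--Skandalis (HLS) groupoids are metrically amenable, although the group is not amenable. The group is a direct limit of virtually free groups. The main tool is a relative spectral gap which is uniform over all finite extensions of an affine group in characteristic two.
\end{abstract}

\maketitle

\section{Introduction}

A residually finite group has enough finite quotients to separate its elements. One may ask for much more, namely that the finite quotients approximate all of its representations or all of its actions. Following Lubotzky and Shalom \cite{LS04}, a group $\Gamma$ has \emph{property FD} if the unitary representations with finite image are Fell dense among all unitary representations. The dynamical counterpart is Kechris's \emph{property MD} \cite{Kec12}, which requires every probability measure preserving (p.m.p.) action of $\Gamma$ to be a limit of actions of finite quotients (see Definition~\ref{defn:MD}). Property MD implies property FD \cite{Kec12}.

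Residually finite amenable groups have property MD, and so do free groups \cite{Bow03,Kec12}. Bowen and Tucker-Drob \cite{BTD13} added surface groups and virtually fibred hyperbolic $3$-manifold groups. Recently, Fournier-Facio and Willett \cite{FFW26} treated further classes, including limit groups and certain one-relator and right-angled Artin groups. To our knowledge, every group for which property MD has been established is a-T-menable, that is, has the Haagerup property \cite{CCJJV}.

It is a long-standing problem how much rigidity such approximations allow. Lubotzky and Shalom asked whether an infinite group with Kazhdan's property (T) can have property FD, and Bekka's work \cite{Bek99} rules out $\SL_3(\ZZ)$. On the dynamical side, Kechris also introduced \emph{property EMD}, which says that the translation action on the profinite completion weakly contains every p.m.p.\ action. Tucker-Drob \cite{TD15} showed that MD and EMD are equivalent precisely if no infinite Kazhdan group has property MD. In view of the known examples, it is natural to ask whether property MD even forces a-T-menability. Our first main result answers this question negatively.

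\begin{introthm}\label{introthm:MD}
There exists a finitely generated residually finite group $\Gamma$ with properties MD and EMD which contains an infinite abelian subgroup $\Lambda$ such that the pair $(\Gamma,\Lambda)$ has relative property (T). In particular, $\Gamma$ is not a-T-menable. Moreover, $\Gamma$ is not weakly amenable.
\end{introthm}

To prove Theorem~\ref{introthm:MD}, we start from an affine group $W$ with relative property (T) and alternate between two operations. The first replaces a finite extension of $W$ by a nearby virtually free group, which has property MD. The second selects a finite quotient that almost realises the actions of this virtually free group, and combines it with $W$ to form a larger finite extension. Such diagonal products go back to B.~H.~Neumann \cite{Neu37}.

The difficulty is that we have no control over these finite quotients, so relative Kazhdan constants may deteriorate along the way. We overcome this by showing that the constant can be kept fixed if the rigid subgroup is shrunk by a finite index (Proposition~\ref{prop:uniform gap}). The proof combines the arguments of Burger \cite{Bur91} and Shalom \cite{Sha99} with a rank estimate for Hilbert--Schmidt operators, taken from \cite[Lemma~4.8]{QSWZ26}.

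Approximation by finite quotients also governs the weak containment problem for the groupoids of Higson, Lafforgue and Skandalis \cite{HLS02}. An approximating sequence $\cN$ of $\Gamma$ determines an HLS groupoid $G_{\cN}(\Gamma)$, which is topologically amenable exactly when $\Gamma$ is amenable. Willett \cite{Wil15} used property FD to find a sequence in the free group $\mathbb F_2$ whose HLS groupoid is \emph{metrically amenable}, meaning that its maximal and reduced $C^*$-algebras agree. Other sequences in $\mathbb F_2$ fail this condition (see \cite[Theorem~2]{QSWZ26}). One might therefore hope to recover a Hulanicki-type theorem by requiring metric amenability for \emph{all} approximating sequences. Our second main result shows that this requirement does not even imply a-T-menability.

\begin{introthm}\label{introthm:HLS}
The group $\Gamma$ in Theorem~\ref{introthm:MD} can be chosen so that for every approximating sequence $\cN=\{N_j\}_{j\in\NN}$, each finite-index subgroup of $\Gamma$ contains some $N_j$. Consequently, every HLS groupoid of $\Gamma$ is metrically amenable, and none is a-T-menable.
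\end{introthm}

For Theorem~\ref{introthm:HLS}, we insert at each step a finite normal subgroup whose centraliser detects the finite quotient chosen at that step (Lemma~\ref{lem:centraliser}).

We do not settle whether an infinite group with property (T) itself can have property MD or FD. Section~\ref{sec:conclusion} explains why our construction cannot produce such a group.

\subsection*{Organisation}
Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:gap} is devoted to the uniform spectral gap. In Section~\ref{sec:construction}, we build the group and prove both theorems. Section~\ref{sec:conclusion} compares it with the classical examples.

\section{Preliminaries}\label{sec:pre}

Let $X$ be a finite set and $F(X)$ the free group on $X$. A \emph{marked group} is a quotient of $F(X)$. We write $G\onto H$ for an epimorphism compatible with the markings. The \emph{diagonal product} of marked groups $Q$ and $W$ is the image of $F(X)$ in $Q\times W$.

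For $n\in\NN$, let $\Omega_n$ be the ball of radius $n$ in $F(X)$. Given a p.m.p.\ action of a marked group $G$ on a standard probability space $(Y,\nu)$ and a measurable map $c:Y\to\{1,\dots,n\}$, consider the law of
\[
y\longmapsto\big(c(wy)\big)_{w\in\Omega_n}\in\{1,\dots,n\}^{\Omega_n}.
\]
Denote by $\cS_n(G)$ the set of all laws arising in this way, with the total variation metric. It is totally bounded, and $G\onto H$ implies $\cS_n(H)\subseteq\cS_n(G)$. For $m\le n$, restricting to $\Omega_m$ and merging the colours $m,\dots,n$ gives a $1$-Lipschitz surjection $\cS_n(G)\to\cS_m(G)$.

\begin{defn}[{\cite[Section~4]{Kec12}}]\label{defn:MD}
A residually finite marked group $G$ has \emph{property MD} if for every $n$, the union of the sets $\cS_n(Q)$ over all finite quotients $Q$ of $G$ is dense in $\cS_n(G)$.
\end{defn}

This is the usual condition that every p.m.p.\ action is weakly contained in the product of the action on the profinite completion with a trivial action. In particular, it does not depend on the marking. We will use the following known facts.

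\begin{lem}\label{lem:MD facts}
\begin{enumerate}
\item Finitely generated virtually free groups have property MD.
\item Property MD implies property FD.
\item For groups without property (T), property MD implies property EMD.
\end{enumerate}
\end{lem}

Here (1) holds because free groups have property MD and the property passes to finite-index overgroups. For these facts and (2), see \cite{Kec12}. For (3), see \cite[Section~4]{TD15}.

We work with the Laplacian
\[
\Delta:=\sum_{x\in X}(1-x)^*(1-x)\in\CC[F(X)],
\]
and use the same symbol for its image in the full $C^*$-algebra $C^*(G)$ of any marked group. The \emph{energy} of a vector $v$ in a unitary representation $\pi$ is
\[
\E(v):=\langle\pi(\Delta)v,v\rangle=\sum_{x\in X}\|\pi(x)v-v\|^2 .
\]
A pair $(G,\Lambda)$ has \emph{relative property (T)} if every unitary representation of $G$ with almost invariant vectors has a non-zero $\Lambda$-invariant vector. When $\Lambda$ is infinite, this prevents $G$ from being a-T-menable \cite{CCJJV}.

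Suppose that $H$ is the direct limit of a sequence $H^{(1)}\onto H^{(2)}\onto\cdots$. By the universal property, $C^*(H)$ is the direct limit of the algebras $C^*(H^{(r)})$. Hence
\begin{equation}\label{eq:limit norm}
\|a\|_{C^*(H)}=\lim_{r\to\infty}\|a\|_{C^*(H^{(r)})}\quad\text{for any}\quad a\in C^*(F(X)).
\end{equation}

An \emph{approximating sequence} of $G$ is a decreasing sequence $\cN=\{N_j\}_{j\in\NN}$ of finite-index normal subgroups with trivial intersection. The HLS groupoid $G_{\cN}(G)$ is the \'etale group bundle over $\NN\cup\{\infty\}$ with fibre $G/N_j$ over $j$ and fibre $G$ over $\infty$ (see \cite[Definition~2.2]{Wil15}). It is \emph{a-T-menable} if it carries a continuous proper function of negative type. We need the following consequence of \cite[Lemma~2.7]{Wil15}, in which $\lambda_{G/N_j}$ denotes the quasi-regular representation.

\begin{lem}\label{lem:Willett}
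If $\|a\|_{C^*(G)}=\sup_j\|\lambda_{G/N_j}(a)\|$ for every $a\in\CC[G]$, then $G_{\cN}(G)$ is metrically amenable.
\end{lem}

Finally, the \emph{finite radical} of a group is its largest finite normal subgroup, when this exists. It always exists in a virtually free group.

\section{A uniform spectral gap for finite extensions}\label{sec:gap}

The following notation is fixed for the rest of the paper. Put $R:=(\ZZ/2\ZZ)[t]$ and $A:=R^2$, with standard basis $e_1,e_2$. Let $F$ be the free group on a set $S$ of four letters, which act on $A$ by the matrices
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\t&1\end{pmatrix}.
\]
Let $\bar F$ be the image of $F$ in $\SL_2(R)$, and set
\[
W:=A\rtimes F\quad\text{and}\quad X:=S\cup\{e_1,e_2\}.
\]
The four matrices generate the ring $M_2(R)$. Hence $X$ generates $W$, and every non-zero $F$-invariant subgroup of $A$ is infinite. As $F$ is torsion-free, the finite radical of $W$ is trivial. Also, $W$ is not virtually free, since $A$ is an infinite torsion group.

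The first lemma is a form of the relative property (T) theorem of Burger \cite{Bur91} and Shalom \cite{Sha99}. We include their argument, since we need it with $F$ in place of $\SL_2(R)$.

\begin{lem}\label{lem:Burger}
Put $\kappa_0:=1/169$. For every unitary representation $\pi$ of $W$, we have $\pi(\Delta)\ge\kappa_0(1-P_A)$, where $P_A$ is the projection onto the $A$-invariant vectors.
\end{lem}

\begin{proof}
Since $A$ is normal, we may assume that $P_A=0$. Let $v$ be a unit vector with $\E(v)=\varepsilon^2\le1$. Its spectral measure $\mu$ is a probability measure on $\widehat A\setminus\{0\}$, and $|\mu(sD)-\mu(D)|\le2\varepsilon$ for all $s\in S$ and all Borel sets $D$.

Write $\widehat A=\widehat R\times\widehat R$ additively. The elements of $S$ act by
\[
(\xi_1,\xi_2)\mapsto(\xi_1+r\xi_2,\xi_2)\quad\text{and}\quad
(\xi_1,\xi_2)\mapsto(\xi_1,\xi_2+r\xi_1),\qquad r\in\{1,t\},
\]
where $(r\xi)(y):=\xi(ry)$. Let $o(\xi)\in\{0,1,\dots,\infty\}$ be the least $j$ such that $\xi$ is non-trivial on $t^j$. Partition $\widehat A\setminus\{0\}$ into
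\[
D_0=\{o(\xi_1)=o(\xi_2)\},\quad D_1=\{o(\xi_1)<o(\xi_2)\},\quad D_2=\{o(\xi_1)>o(\xi_2)\}.
\]
The set $O$ of characters trivial on $e_1$ and $e_2$ has measure at least $1-\varepsilon^2/4\ge1-\varepsilon$.

If $o(\xi)\ge1$, then $o(t\xi)=o(\xi)-1$. So one of the maps with $r=t$ sends $(D_0\cup D_2)\cap O$ into $D_1$, and the other sends $(D_0\cup D_1)\cap O$ into $D_2$. Therefore
\[
\mu(D_0)+\mu(D_2)\le\mu(D_1)+3\varepsilon\quad\text{and}\quad
\mu(D_0)+\mu(D_1)\le\mu(D_2)+3\varepsilon,
\]
which gives $\mu(D_0)\le3\varepsilon$. The maps with $r=1$ send $D_2$ and $D_1$, respectively, into $D_0$. Hence each of these two sets has measure at most $5\varepsilon$, and $1\le13\varepsilon$.
\end{proof}

Applying Lemma~\ref{lem:Burger} to the regular representation of $A\rtimes\bar F$, we see that $\bar F$ is not amenable. Thus there exists $\gamma>0$ such that
\begin{equation}\label{eq:Kesten}
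\E_S(f):=\sum_{s\in S}\|sf-f\|_2^2\ge\gamma\|f\|_2^2
\end{equation}
for all $f\in\ell^2(\bar F)$. If $U\le\bar F$ is amenable, then $\ell^2(\bar F/U)$ is weakly contained in $\ell^2(\bar F)$. So \eqref{eq:Kesten} also holds on $\ell^2(\bar F/U)$.

On $\ell^2(\widehat A)$, where $\widehat A$ is regarded as a discrete set, inequality \eqref{eq:Kesten} fails. The next lemma locates the failures with support of bounded size.

\begin{lem}\label{lem:small support}
For every $m\in\NN$, there exists a non-zero $d\in R$ with the following property. Let $f:\widehat A\to[0,\infty)$ be supported on at most $m$ points and satisfy $\E_S(f)<\gamma\|f\|_2^2$. Then the support of $f$ contains a character which is trivial on $dA$.
\end{lem}

\begin{proof}
Let $\mathcal U$ be the finite collection of non-amenable subgroups of $\bar F$ generated by elements of word length at most $2m$. By Kolchin's theorem, a group of unipotent $2$-by-$2$ matrices is abelian. Hence each $U\in\mathcal U$ contains an element $u_U$ with $d_U:=\det(u_U-1)\ne0$. Put $d:=\prod_{U\in\mathcal U}d_U$.

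Given $f$, consider the subgraph of the Schreier graph of $\widehat A$ induced on its support. We have
\begin{equation}\label{eq:energy formula}
\E_S(f)=2|S|\,\|f\|_2^2-2\sum_{s\in S}\langle sf,f\rangle,
\end{equation}
so both $\E_S(f)$ and $\|f\|_2^2$ are additive over the components of this subgraph. Restricting $f$ to a suitable component, we may assume that its support $\Phi$ is connected.

Fix $\chi\in\Phi$, and let $U\le\bar F$ be the group of labels of closed paths in $\Phi$ based at $\chi$. Then $U$ fixes $\chi$. A spanning tree of $\Phi$ shows that $U$ is generated by elements of length at most $2m$.

For $\psi\in\Phi$, choose a path in $\Phi$ from $\chi$ to $\psi$, with label $w$, and send $\psi=w\chi$ to $wU$. This is a well-defined injection $\Phi\to\bar F/U$ which preserves labelled edges. Transport $f$ along it and extend by zero. The resulting function has the same norm, and by \eqref{eq:energy formula} its energy is at most $\E_S(f)$. So \eqref{eq:Kesten} fails on $\ell^2(\bar F/U)$, and therefore $U\in\mathcal U$.

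Since $u_U$ fixes $\chi$, the character $\chi$ is trivial on $(u_U-1)A$. This subgroup contains $d_UA$, and hence $dA$.
\end{proof}

We now come to the key ingredient of Theorem~\ref{introthm:MD}. Put
\[
\kappa:=\min\{\kappa_0/4,\gamma/8\}.
\]
The point is that this constant does not depend on the finite group below.

\begin{prop}\label{prop:uniform gap}
Let $Q$ be a finite marked group, and let $H\le Q\times W$ be the diagonal product. Then there exists a finite-index subgroup $A'\le A$ such that $\{1\}\times A'$ is a normal subgroup of $H$, and $\sigma(\Delta)\ge\kappa$ for every unitary representation $\sigma$ of $H$ without non-zero $A'$-invariant vectors.
\end{prop}

\begin{proof}
Put $m:=|Q|$, and let $d$ be given by Lemma~\ref{lem:small support} for the integer $8m$. Since $H$ surjects onto $W$, the subgroup $W':=\{w\in W:(1,w)\in H\}$ is normal and of finite index in $W$. Set $A':=dA\cap W'$. It has finite index in $A$ and is normal in $Q\times W$.

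Let $\sigma$ be as in the statement, and induce it to $Q\times W$. The induced representation has no non-zero $A'$-invariant vectors, and its restriction to $H$ contains $\sigma$. It is a direct sum of representations $\pi\otimes\overline\rho$, where $\rho$ is an irreducible representation of $Q$ and $\pi$ is a representation of $W$ without non-zero $A'$-invariant vectors. It suffices to treat one such summand. We realise it on the Hilbert--Schmidt operators $T:\cH_\rho\to\cH_\pi$, with $x\in X$ acting by $T\mapsto\pi(x)T\rho(x)^*$.

Suppose that $\|T\|_{\HS}=1$ and $\E(T)<\kappa$. As in \cite[Lemma~4.8]{QSWZ26}, we remove $\rho$ by passing to $B:=(TT^*)^{1/2}$. This is a unit vector for the conjugation representation $\Ad\pi$ of $W$. Since $B$ has rank at most $m$, we have $\Tr(B)\le\sqrt m$. The Araki--Yamagami inequality $\||T_1|-|T_2|\|_{\HS}^2\le2\|T_1-T_2\|_{\HS}^2$ \cite[Theorem~1]{AY81}, applied to the adjoints of $\pi(x)T\rho(x)^*$ and $T$, gives
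\[
\E(B)\le2\E(T)<2\kappa .
\]

Let $B_0$ be the projection of $B$ onto the $A$-invariant vectors of $\Ad\pi$. This projection commutes with $\Ad\pi(W)$, so $\E(B_0)<2\kappa$. By Lemma~\ref{lem:Burger},
\[
\|B_0\|_{\HS}^2\ge1-2\kappa/\kappa_0\ge\tfrac12 .
\]
Moreover, $B_0$ lies in the closed convex hull of the $A$-orbit of $B$. Hence $B_0\ge0$ and $\Tr(B_0)\le\sqrt m$.

The operator $B_0$ is compact and commutes with $\pi(A)$. So its eigenspaces for non-zero eigenvalues are finite-dimensional representations of the abelian group $A$. It follows that $B_0=\sum_{\chi\in\widehat A}B_\chi$, where $B_\chi\ge0$ is supported on the $\chi$-eigenspace $\cH_\chi$ of $\pi|_A$. Define $f(\chi):=\|B_\chi\|_{\HS}$. Since $\pi(s)\cH_\chi=\cH_{s\chi}$ for $s\in S$, and $\|B_\chi\|_{\HS}\le\Tr(B_\chi)$, we obtain
\[
\|f\|_2^2\ge\tfrac12,\qquad \|f\|_1\le\sqrt m\qquad\text{and}\qquad \E_S(f)\le\E(B_0)<2\kappa .
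\]

Finally, put $\eta:=1/(8\sqrt m)$ and $g:=\max\{f-\eta,0\}$. The support of $g$ has at most $\|f\|_1/\eta\le8m$ points. From $g^2\ge f^2-2\eta f$ we get $\|g\|_2^2\ge1/4$, and so
\[
\E_S(g)\le\E_S(f)<\gamma/4\le\gamma\|g\|_2^2 .
\]
Lemma~\ref{lem:small support} now provides a character $\chi$ which is trivial on $dA$ and has $\cH_\chi\ne0$. Then $\pi$ has a non-zero $A'$-invariant vector, a contradiction.
\end{proof}

We record the conclusion in a form which passes to nearby groups. Define $\varphi:[0,\infty)\to[0,1]$ by $\varphi(u):=\max\{1-u/\kappa,0\}$.

\begin{cor}\label{cor:identity}
In the setting of Proposition~\ref{prop:uniform gap}, we have $(1-z)\varphi(\Delta)=0$ in $C^*(H)$ for every $z\in\{1\}\times A'$.
\end{cor}

\begin{proof}
Any unitary representation of $H$ is the direct sum of the subrepresentation of $A'$-invariant vectors and its complement. The element $1-z$ vanishes on the former, and $\varphi(\Delta)$ vanishes on the latter.
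\end{proof}

\section{Construction of the group}\label{sec:construction}

\subsection{Two lemmas on virtually free groups}

The first lemma is the HNN approximation of Bieri and Strebel \cite{BS78}, with several stable letters.

\begin{lem}\label{lem:covers}
Let $H$ be the diagonal product of a finite marked group and $W$, and let $E$ be the kernel of $H\onto W$. Then $H$ is the direct limit of a sequence $H^{(1)}\onto H^{(2)}\onto\cdots$ of virtually free marked groups. For all large $r$, the finite radical of $H^{(r)}$ maps isomorphically onto $E$.
\end{lem}

\begin{proof}
We have $H=V\rtimes F$, where $V$ is the preimage of $A$. The group $V$ is locally finite and is generated by the $F$-conjugates of $e_1$ and $e_2$. So it is the increasing union of the finite groups
\[
C_r:=\langle he_ih^{-1}:h\in F,\ |h|\le r,\ i=1,2\rangle .
\]
Let $H^{(r)}$ be the multiple HNN extension of $C_r$ with stable letters $s\in S$, in which $s$ conjugates $C_r\cap s^{-1}C_rs$ into $C_r$ as it does in $H$. It is the fundamental group of a finite graph of finite groups, so it is virtually free \cite[II.2.6]{Ser80}. Induction on $|h|$ shows that it is generated by $X$. Every relation of $V\rtimes F$ holds in $H^{(r)}$ for large $r$, so the direct limit is $H$.

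If $E\subseteq C_r$, then $E$ lies in every $C_r\cap s^{-1}C_rs$, and so it is normal in $H^{(r)}$. Conversely, finite subgroups of $H^{(r)}$ are conjugate into $C_r$, which embeds in $H$. Hence the finite radical of $H^{(r)}$ embeds as a finite normal subgroup of $H$. This subgroup lies in $E$, because $W$ has trivial finite radical.
\end{proof}

The second lemma is needed only for Theorem~\ref{introthm:HLS}.

\begin{lem}\label{lem:centraliser}
Let $G$ be a finitely generated group with a non-abelian free normal subgroup $K$ of finite index, and let $E$ be its finite radical. Let $P\le K$ be a non-trivial normal subgroup of $G$, and let $p$ be a prime. Then there exists a normal subgroup $K'$ of $G$, contained in $K$ with $p$-power index, such that
\[
\{g\in G:[g,P]\subseteq K'\}\subseteq KE .
\]
\end{lem}

\begin{proof}
Let $\widehat G$ be the inverse limit of the groups $G/K'$, where $K'$ ranges over the normal subgroups of $G$ of $p$-power index in $K$. The closure $\widehat K$ of $K$ is its pro-$p$ completion, which is a free pro-$p$ group containing $K$. Let $C$ be the centraliser of $P$ in $\widehat G$, a closed normal subgroup.

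In a free pro-$p$ group, centralisers of non-trivial elements are procyclic (see \cite{RZ10}). The group $P$ is a non-trivial normal subgroup of $K$, so it is not abelian. Hence $C\cap\widehat K=\{1\}$, and therefore $C$ commutes with $\widehat K$.

Write $c\in C$ as $c=gk$ with $g\in G$ and $k\in\widehat K$. Then $g$ acts trivially on the abelianisation of $\widehat K$, and hence on that of $K$. The outer automorphism of $K$ induced by $g$ has finite order, while the kernel of $\operatorname{Out}(K)\to\operatorname{Aut}(K/[K,K])$ is torsion-free \cite{BT68}. Thus $g\in K\cdot C_G(K)$. As $C_G(K)$ is a finite normal subgroup of $G$, we conclude that $C\subseteq\widehat KE$.

The closed sets $\{g\in\widehat G:[g,P]\subseteq\overline{K'}\}$ form a directed family with intersection $C$. Since $\widehat KE$ is open, compactness shows that it contains one of them. Intersecting with $G$ finishes the proof.
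\end{proof}

\subsection{The inductive construction}

Fix distinct primes $p_1,p_2,\dots$. We will construct virtually free marked groups
\[
F(X)=G_1\onto G_2\onto\cdots,
\]
each mapping onto $W$, together with finite marked groups $Q_n$ and words $z_n\in F(X)$. Denote by $E_n$ the finite radical of $G_n$, and by $J_n$ the kernel of $G_n\onto W$. Then $E_n\subseteq J_n$. Also, $J_n$ is infinite, since otherwise $W$ would be virtually free.

Suppose that $G_n$ has been constructed, with $G_n\onto Q_{n-1}$ if $n>1$.

\smallskip
\emph{Step 1.} Choose a free normal subgroup $K_n\le G_n$ of finite index such that, with $Q_n:=G_n/K_n$, the following hold:
\begin{enumerate}
\item[(a)] $\cS_n(Q_n)$ is $1/n$-dense in $\cS_n(G_n)$;
\item[(b)] $K_n$ lies in every subgroup of $G_n$ of index at most $n$, and contains no non-trivial element of length at most $n$;
\item[(c)] $Q_n\onto Q_{n-1}$ if $n>1$.
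\end{enumerate}
Each condition persists when $K_n$ is made smaller. Condition (a) can be achieved by Lemma~\ref{lem:MD facts}(1) and total boundedness.

\smallskip
\emph{Step 2.} Let $K_n'$ be given by Lemma~\ref{lem:centraliser} for $G_n$, $K_n$, the subgroup $P=J_n\cap K_n$ and the prime $p_n$. Set
\[
H_n:=G_n/(J_n\cap K_n')\quad\text{and}\quad M_n:=(J_n\cap K_n)/(J_n\cap K_n').
\]
Then $H_n$ is the diagonal product of $G_n/K_n'$ and $W$, and $M_n$ is a finite normal $p_n$-subgroup of $H_n$. By the choice of $K_n'$:
\begin{enumerate}
\item[(d)] every element of $G_n$ whose image in $H_n$ centralises $M_n$ belongs to $K_nE_n$.
\end{enumerate}

\smallskip
\emph{Step 3.} Let $A_n'\le A$ be given by Proposition~\ref{prop:uniform gap} for $H_n$. Choose $a_n\in A_n'$ different from $a_1,\dots,a_{n-1}$, and let $z_n$ be a word representing $(1,a_n)\in H_n$. Then $z_n^2=1$ in $H_n$. For $i<n$, the word $z_i$ represents $a_i\in A$ in $W$, so it commutes with $z_n$ in $H_n$. By Corollary~\ref{cor:identity}, we have $(1-z_n)\varphi(\Delta)=0$ in $C^*(H_n)$.

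\smallskip
\emph{Step 4.} Put $G_{n+1}:=H_n^{(r)}$ as in Lemma~\ref{lem:covers}, with $r$ so large that:
\begin{enumerate}
\item[(e)] $G_n\onto G_{n+1}\onto H_n$;
\item[(f)] $E_{n+1}$ maps isomorphically onto the kernel of $H_n\onto W$, and contains every element of $J_{n+1}$ of length at most $n$;
\item[(g)] $z_n^2=1$ and $[z_i,z_n]=1$ in $G_{n+1}$ for all $i<n$;
\item[(h)] $\|(1-z_n)\varphi(\Delta)\|_{C^*(G_{n+1})}\le2^{-n-1}$.
\end{enumerate}
The first part of (f) comes from Lemma~\ref{lem:covers}, and (h) comes from \eqref{eq:limit norm}. Since $G_n$ is finitely presented, the remaining conditions only ask that finitely many relations of $H_n$ hold in $G_{n+1}$. Note that $G_{n+1}\onto H_n\onto Q_n$, so the induction continues.

\smallskip
Now define
\[
\Gamma:=\varinjlim G_n\quad\text{and}\quad\Lambda:=\langle z_n:n\in\NN\rangle\le\Gamma .
\]
We have $\Gamma\onto W$, and (c) gives $\Gamma\onto Q_n$ for all $n$. Let $\Gamma_n$ be the kernel of the latter map. By (b), $\{\Gamma_n\}_n$ is an approximating sequence, and every finite-index subgroup of $\Gamma$ contains some $\Gamma_n$.

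As $K_n$ is torsion-free, $E_n$ embeds in $Q_n$ and hence in $\Gamma$. We thus regard
\[
\{1\}=E_1\subseteq E_2\subseteq\cdots
\]
as finite normal subgroups of $\Gamma$. By (f), their union is the kernel of $\Gamma\onto W$. Again by (f), we may regard $M_n$ as a normal subgroup of $\Gamma$ contained in $E_{n+1}$.

\subsection{Property MD does not imply a-T-menability}

\begin{proof}[Proof of Theorem~\ref{introthm:MD}]
We have seen that $\Gamma$ is finitely generated and residually finite. From $G_n\onto\Gamma\onto Q_n$ we obtain
\[
\cS_n(Q_n)\subseteq\cS_n(\Gamma)\subseteq\cS_n(G_n).
\]
By (a), it follows that $\cS_m(Q_n)$ is $1/n$-dense in $\cS_m(\Gamma)$ whenever $m\le n$. Hence $\Gamma$ has property MD. It surjects onto $F$, so it does not have property (T). By Lemma~\ref{lem:MD facts}(3), it also has property EMD.

By (g), the group $\Lambda$ is abelian, and each of its elements is a product of distinct generators $z_n$. It is infinite, since the images $a_n\in W$ are distinct. Using (h) and the identity $1-zz'=(1-z)+z(1-z')$, we get
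\[
\|(1-z)\varphi(\Delta)\|_{C^*(\Gamma)}\le\sum_{n\ge1}2^{-n-1}=\tfrac12\quad\text{for any}\quad z\in\Lambda .
\]
Let $\pi$ be a unitary representation of $\Gamma$, and let $v$ be a unit vector with $\E(v)\le\kappa/16$. Since $(1-\varphi(u))^2\le u/\kappa$ for $u\ge0$, we have $\|v-\pi(\varphi(\Delta))v\|\le1/4$. Therefore
\[
\|\pi(z)v-v\|\le\tfrac12+2\cdot\tfrac14=1\quad\text{for any}\quad z\in\Lambda .
\]
So every vector $w$ in the closed convex hull of $\pi(\Lambda)v$ satisfies $\operatorname{Re}\langle w,v\rangle\ge1/2$. The vector of least norm in this hull is then non-zero and $\Lambda$-invariant. Thus $(\Gamma,\Lambda)$ has relative property (T), and $\Gamma$ is not a-T-menable.

For the last assertion, we use a theorem of Ozawa \cite[Theorem~A]{Oza12}: an amenable normal subgroup of a weakly amenable group carries a mean invariant under both its own translations and conjugation by the ambient group. The preimage of $A$ in $\Gamma$ is an extension of $A$ by $\bigcup_nE_n$, so it is amenable. If $\Gamma$ were weakly amenable, pushing forward Ozawa's mean would give a mean on $A$ invariant under translations and under $\bar F$. This mean vanishes on $\{0\}$, since $A$ is infinite. The stabilisers in $\bar F$ of non-zero vectors are unipotent, and hence amenable. A group preserving a mean on a set with amenable stabilisers is amenable, which contradicts the non-amenability of $\bar F$.
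\end{proof}

\subsection{Arbitrary approximating sequences}

We first determine where the centres $Z(E_n)$ lie.

\begin{lem}\label{lem:centre}
For every $n$, we have $Z(E_n)\subseteq M_1M_2\cdots M_{n-1}$.
\end{lem}

\begin{proof}
We use induction on $n$, starting from $E_1=\{1\}$. Let $e\in Z(E_{n+1})$, and choose $g\in J_n$ with the same image in $H_n$. This image centralises $M_n$, so (d) gives
\[
g\in K_nE_n\cap J_n=(K_n\cap J_n)E_n .
\]
Hence $e\in M_nE_n$. The normal subgroups $M_n$ and $E_n$ intersect trivially, because the former maps trivially to $Q_n$ and the latter embeds in it. So their product is direct, and the $E_n$-component of $e$ is central in $E_n$. Therefore $e\in M_nZ(E_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:HLS}]
Let $\cN=\{N_j\}_j$ be an approximating sequence of $\Gamma$. For each $n$, the images of the $N_j$ in $Q_n$ stabilise at a subgroup $L_n$, and $L_{n+1}$ maps onto $L_n$. Since every finite-index subgroup contains some $\Gamma_n$, it suffices to show that all $L_n$ are trivial.

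Fix $n$. For large $j$, the normal subgroup $N_j$ meets the finite normal subgroup $E_{n+1}$ trivially. It therefore centralises both $M_n$ and $E_n$. By (d), the group $L_n$ lies in the copy of $E_n$ inside $Q_n$, and it centralises this copy. Lemma~\ref{lem:centre} gives
\begin{equation}\label{eq:Ln}
L_n\subseteq M_1\times\cdots\times M_{n-1}\subseteq Q_n .
\end{equation}
Here the product is direct, as the factors are normal and have coprime orders.

Suppose that some $L_n$ is non-trivial. Then $p_i$ divides $|L_n|$ for some $i<n$, and hence divides $|L_m|$ for all $m\ge n$. By \eqref{eq:Ln}, each such $L_m$ contains a non-trivial element of $M_i$. Since $M_i$ is finite, a single non-trivial $e\in M_i$ works for infinitely many $m$. For these $m$, we have $e\in N_j\Gamma_m$ for every $j$. Given $j$, we can choose such an $m$ with $\Gamma_m\subseteq N_j$, and so $e\in N_j$. This contradicts $\bigcap_jN_j=\{1\}$ and proves the first assertion.

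It follows that every unitary representation of $\Gamma$ with finite image factors through some $\Gamma/N_j$. By Theorem~\ref{introthm:MD} and Lemma~\ref{lem:MD facts}(2), the group $\Gamma$ has property FD. Hence
\[
\|a\|_{C^*(\Gamma)}=\sup_j\|\lambda_{\Gamma/N_j}(a)\|\quad\text{for any}\quad a\in\CC[\Gamma],
\]
and $G_{\cN}(\Gamma)$ is metrically amenable by Lemma~\ref{lem:Willett}. Finally, a continuous proper function of negative type on $G_{\cN}(\Gamma)$ would restrict to a proper function of negative type on the fibre $\Gamma$ over $\infty$. This is impossible by Theorem~\ref{introthm:MD}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{introthm:MD} shows that neither of property MD and a-T-menability implies the other for finitely generated residually finite groups. Table~\ref{tab:summary} places $\Gamma$ next to the classical examples.

\begin{table}[htbp]
\centering
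\small
\begin{tabular}{ccccl}
\hline
Group & MD & A-T-menable & Metrically amenable & Reference\\
\hline
$\mathbb F_2$ & Yes & Yes & Some, not all & \cite{Kec12,Wil15,QSWZ26}\\
$\SL_2(\ZZ[1/p])$ & No & Yes & None & \cite[Ex.~4.4]{QSWZ26}\\
$\SL_3(\ZZ)$ & No & No & None & \cite{Bek99,Wil15}\\
$\Gamma$ & Yes & No & All & Thms.~\ref{introthm:MD}, \ref{introthm:HLS}\\
\hline
\end{tabular}
\smallskip
\caption{Property MD and a-T-menability. The fourth column records which HLS groupoids of the group are metrically amenable.}
\label{tab:summary}
\end{table}

Whether an infinite Kazhdan group can have property MD remains open. By Theorem~\ref{introthm:MD}, a negative answer cannot be obtained from relative property (T) of an infinite subgroup alone. A positive answer would require a different construction. Indeed, if a direct limit of marked groups has property (T), then so does one of its terms \cite{Sha00}, and a virtually free group with property (T) is finite.

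\end{document}
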